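\documentclass[11pt,a4paper]{article}
\usepackage[left=32mm,right=32mm,top=30mm,bottom=32mm]{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\injrad}{\operatorname{injrad}}
\newcommand{\arcsinh}{\operatorname{arcsinh}}
\newcommand{\mD}{\mathbb{D}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\tP}{\widetilde{\mathcal{P}}}

\begin{document}

\title{A short proof of the linear bounds for distance Delaunay triangulations of hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ebbens, Parlier and Vegter proved that a closed hyperbolic surface of genus $g$ has a simplicial Delaunay triangulation with at most $151g$ vertices whose edges are distance paths, and that linear growth is unavoidable. We give short proofs of both statements. First, we describe a set of at most $106(g-1)$ points for which every Delaunay edge is the unique shortest path between its endpoints. Then, we obtain the linear lower bound by coloring the vertices with two colors. This second argument applies to all triangulations by distance paths, whether or not they are Delaunay or simplicial.
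\end{abstract}

\section{Introduction}\label{sec:introduction}

Delaunay triangulations of closed hyperbolic surfaces can be computed by incremental insertion \cite{BTV,DPP} or by edge flips \cite{DST}. Unlike their planar counterparts, they may have loops and multiple edges, and their edges need not be shortest paths. A sufficiently dense vertex set removes these defects \cite{BT,BTV}, but the density that is required depends on the systole.

Ebbens, Parlier and Vegter \cite{EPV} showed that the number of vertices can be bounded in terms of the genus alone. They call a simplicial Delaunay triangulation whose edges are shortest paths a \emph{distance Delaunay triangulation}. Their main theorem says that $O(g)$ vertices always suffice for such a triangulation, and that some surfaces need $\Omega(g)$. We give a simpler proof, which yields the following form of the theorem.

\begin{theorem}\label{thm:intro}
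Every closed orientable hyperbolic surface of genus $g\geq2$ has a distance Delaunay triangulation with at most $106(g-1)$ vertices. Moreover, for each $g\geq 2$ there is a surface $X_g$ of genus $g$ on which every distance Delaunay triangulation has at least $g$ vertices.
\end{theorem}

The two parts are Theorems~\ref{thm:upper} and~\ref{thm:lower} below. The upper bound proved in \cite{EPV} is $151g$, and $124g$ is mentioned there without proof. Theorem~\ref{thm:lower} covers all surfaces for which \cite{EPV} proves a linear lower bound.

Our vertex set follows the pattern of \cite{EPV}: three rings of points in each thin cylinder, and a net in the rest of the surface that is counted by area. That construction in turn uses the description of cylinders by Parlier and Petri \cite{PP}. The simplification lies in the verification. In \cite{EPV} there are two kinds of cylinders, a triangulation is prescribed on those of one kind, its empty disks are checked by a trigonometric and numerical computation, and $2$-cycles are excluded by a case analysis. Here all cylinders are treated alike and no triangle is prescribed. With five points per ring instead of three, the triangle inequality shows that an empty disk centered in a cylinder can only touch the rings of that cylinder. We then check a single property of the edges, which makes the triangulation simplicial and its edges shortest at the same time.

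Nets in the thick part go back at least to Buser \cite[Section 4.5]{Buser}, and have recently been used in \cite{DDLPT,DPP,Parlier}. In particular, Despr\'e, Perrot and Pouget \cite{DPP} also sort empty disks by the position of their centers, and use a margin between a thin cylinder and its collar. These recent constructions allow loops around short geodesics, so they do not give distance Delaunay triangulations.

For the lower bound we use the chain-like surfaces of \cite{EPV}. The proof given there groups pairs of pants into clusters, bounds the number of edges within and between clusters by inequalities for the genus of a graph, and concludes with Euler's formula. We keep two observations from its Appendix~B: a shortest path with both ends in one part of the chain cannot stray far from that part, and the edges crossing a separating curve are linked cyclically by triangles. We show that these already forbid a long stretch without vertices, so that no edges need to be counted. The topological step is the familiar ``rooms and doors'' argument from proofs of Sperner's lemma.

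Section~\ref{sec:preliminaries} collects the standard facts that we use. Section~\ref{sec:upper} proves the upper bound and Section~\ref{sec:lower} the lower bound. No result of \cite{EPV} is used. We do not revisit its separate theorem on surfaces for which $O(\sqrt g)$ vertices suffice.

\section{Preliminaries}\label{sec:preliminaries}

Throughout, $X=\mD/\Gamma$ is a closed orientable hyperbolic surface of genus $g\geq2$, where $\mD$ is the hyperbolic plane, and $\pi:\mD\to X$ is the projection. The area of $X$ is $4\pi(g-1)$. We write $d$ for the distance in both $\mD$ and $X$. The injectivity radius at $x\in\mD$, or at $\pi(x)$, is
\[
\injrad(x)=\tfrac12\min\{d(x,Ax)\mid A\in\Gamma\setminus\{1\}\}.
\]

A line in $\mD$ determines \emph{Fermi coordinates} $(\rho,t)$, where $\rho$ is the signed distance to the line and $t$ is the position of the orthogonal projection on it. In these coordinates the metric is $d\rho^2+\cosh^2\!\rho\,dt^2$, and \cite[Section 2.3]{Buser}
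\begin{equation}\label{eq:fermi}
\cosh d\big((\rho,t),(\rho',t')\big)=\cosh\rho\cosh\rho'\cosh(t-t')-\sinh\rho\sinh\rho'.
\end{equation}
In particular, for fixed $\rho$ and $\rho'$ the distance is strictly increasing in $|t-t'|$.

The \emph{collar} of a simple closed geodesic $\gamma$ of length $\ell$ is the set of points at distance at most $w(\ell)$ from $\gamma$, where
\[
w(\ell)=\arcsinh\bigg(\frac1{\sinh(\ell/2)}\bigg),\qquad\text{or equivalently}\qquad\cosh w(\ell)=\coth(\ell/2).
\]

\begin{lemma}[{\cite[Theorems 4.1.1 and 4.1.6]{Buser}}]\label{lem:collar}
\leavevmode
\begin{enumerate}
\item A family of disjoint simple closed geodesics on $X$ has at most $3g-3$ members, and their collars are disjoint. The collar of a geodesic of length $\ell$ is the cylinder $[-w(\ell),w(\ell)]\times\mR/\ell\mZ$ with metric $d\rho^2+\cosh^2\!\rho\,dt^2$.
\item The simple closed geodesics of length at most $2\arcsinh1$ are pairwise disjoint. Outside their collars, $\injrad>\arcsinh1$. In the collar of such a geodesic, of length $\ell$, we have $\sinh(\injrad(\rho,t))=\sinh(\ell/2)\cosh\rho$.
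\end{enumerate}
\end{lemma}

Thus the preimage of a collar in $\mD$ is a disjoint union of \emph{lifted collars} $\{|\rho|\leq w(\ell)\}$, one around each lift of $\gamma$. The stabilizer of a lifted collar in $\Gamma$ is generated by $(\rho,t)\mapsto(\rho,t+\ell)$.

\paragraph{Simplicial complexes.}
A triangulation of $X$ is a decomposition into finitely many triangles glued along their sides. It is simplicial if and only if it has no loops and no multiple edges. (In that case two triangles cannot have the same three vertices, since they would form a sphere.)

\paragraph{Delaunay triangulations.}
Let $\mcP\subset X$ be finite and non-empty, and let $\tP=\pi^{-1}(\mcP)$. A geodesic triangulation with vertex set $\mcP$ is \emph{Delaunay} if each of its triangles lifts to a triangle inscribed in a disk with no point of $\tP$ in its interior. Such a triangulation always exists. Indeed, the dual of the Voronoi tessellation of $\tP$ is a $\Gamma$-invariant tiling of $\mD$ by convex polygons inscribed in empty disks \cite{DeBlois}, and $\Gamma$ permutes these polygons freely, so they can be cut into triangles invariantly. We need only the following consequence of the definition.
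\begin{itemize}
\item[(D)] Every edge lifts to a segment $[u,v]$ for which there is a point $c\in\mD$ such that both $u$ and $v$ are nearest to $c$ among the points of $\tP$.
\end{itemize}

\paragraph{Distance paths.}
A \emph{distance path} is a path whose length equals the distance between its endpoints. Its subarcs are again distance paths, and it cannot be a loop of positive length. Call a segment $[u,v]$ in $\mD$, with $u\neq v$, \emph{tight} if
\[
d(u,Av)>d(u,v)\qquad\text{for all }A\in\Gamma\setminus\{1\}.
\]
This condition is symmetric in $u$ and $v$, because $d(u,Av)=d(v,A^{-1}u)$. It says that $\pi(u)\ne\pi(v)$ and that $[u,v]$ projects to the \emph{unique} distance path between these points. A triangulation whose edges all lift to tight segments therefore has no loops and no multiple edges. Hence \emph{a Delaunay triangulation whose edges lift to tight segments is a distance Delaunay triangulation.}

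\section{The linear upper bound}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Every closed orientable hyperbolic surface $X$ of genus $g\geq 2$ contains a non-empty set $\mcP$ of at most $106(g-1)$ points such that every Delaunay triangulation with vertex set $\mcP$ is a distance Delaunay triangulation.
\end{theorem}

The plan is to show that each edge is tight by looking at the center $c$ in (D). If $c$ lies in the thick part, then its empty disk is small compared to the injectivity radius. If $c$ lies in a thin cylinder, then the edge joins neighboring points of a rectangular grid.

\subsection{Grids on hyperbolic cylinders}

\begin{definition}
A simple closed geodesic $\gamma$ is \emph{short} if its length $\ell$ is less than $\frac85$. Define $K>0$ by $\ell\cosh K=\frac95$. The \emph{cylinder} of $\gamma$ is the set of points at distance at most $K$ from $\gamma$. A \emph{strip} is a component of the preimage of a cylinder in $\mD$.
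\end{definition}

We have $\sinh\frac45<\frac9{10}$, so $\frac45<\arcsinh 1$. By Lemma~\ref{lem:collar} there are at most $3g-3$ short geodesics, and their collars are disjoint.

\begin{lemma}\label{lem:cylinders}
Each cylinder is contained in the corresponding collar, and distinct strips are at distance more than $\frac15$ from each other. At every point that is not interior to a cylinder, $\injrad\geq\frac45$.
\end{lemma}

\begin{proof}
For a short geodesic of length $\ell$, the collar width $w=w(\ell)$ satisfies
\begin{equation}\label{eq:margin}
\cosh w=\coth(\ell/2)>2/\ell=\tfrac{10}9\cosh K.
\end{equation}
So $w>K$. Since $\cosh w\leq e^{w-K}\cosh K$, we even have $w-K>\log\frac{10}9>\frac1{10}$. Distinct strips lie in disjoint lifted collars, so a path between them crosses two margins of width more than $\frac1{10}$.

By Lemma~\ref{lem:collar}, a point with $\injrad<\frac45$ lies in the collar of a geodesic of length $\ell$ and satisfies $\sinh(\ell/2)\cosh\rho<\sinh\frac45$. This forces $\ell<\frac85$ and $\ell\cosh\rho<2\sinh\frac45<\frac95$. Hence the geodesic is short and $|\rho|<K$.
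\end{proof}

The \emph{grid} of a cylinder consists of the $15$ points $(\rho,t)$ with $\rho\in\{-K,0,K\}$ and $t\in\frac\ell5\mZ/\ell\mZ$. We also speak of grid points in a strip. The boundary curves of a cylinder have length $\frac95$. Therefore, in the cylinders and in the strips:
\begin{itemize}
\item[(G)] Consecutive grid points on a boundary curve are at distance less than $\frac25$, and every boundary point is at distance less than $\frac15$ from a grid point on the same curve.
\end{itemize}

\subsection{The vertex set and its Delaunay edges}

\begin{definition}\label{def:vertices}
Let $\mcP_1$ be the union of the grids of all cylinders. Let $\mcP_2\subset X$ be a maximal set of points that are at distance at least $\frac25$ from each other and at least $\frac15$ from every cylinder. Set $\mcP=\mcP_1\cup\mcP_2$.
\end{definition}

The set $\mcP$ is non-empty, and it is finite by compactness.

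\begin{lemma}\label{lem:nearest}
Let $c\in\mD$.
\begin{enumerate}
\item If $c$ lies in no strip, then $d(c,\tP)<\frac25$.
\item If $c$ lies in a strip $S$, then every point of $\tP$ nearest to $c$ is a grid point of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $c$ lies in no strip. If $\pi(c)$ is at distance at least $\frac15$ from every cylinder, then $d(\pi(c),\mcP_2)<\frac25$ by maximality. Otherwise $\pi(c)$ is within $\frac15$ of the boundary of a cylinder, and $d(\pi(c),\mcP_1)<\frac25$ by (G).

Now suppose that $c\in S$, and let $p\in\tP$ be any point other than a grid point of $S$. Then $d(p,S)\geq\frac15$, by Lemma~\ref{lem:cylinders} if $\pi(p)\in\mcP_1$ and by definition if $\pi(p)\in\mcP_2$. The segment $[c,p]$ meets $\partial S$ in a point $z$. By (G) there is a grid point $q$ of $S$ with $d(z,q)<\frac15\leq d(z,p)$. Hence
\[
d(c,q)\leq d(c,z)+d(z,q)<d(c,z)+d(z,p)=d(c,p),
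\]
and $p$ is not nearest to $c$.
\end{proof}

The next lemma is a local version of the usual density criterion for simpliciality \cite{BT,BTV}.

\begin{lemma}\label{lem:small}
If $\injrad(c)\geq\frac45$ and $u\neq v$ are at distance less than $\frac25$ from $c$, then $[u,v]$ is tight.
\end{lemma}

\begin{proof}
For $A\in\Gamma\setminus\{1\}$ we have
\[
d(u,Av)\geq d(c,Ac)-d(c,u)-d(Ac,Av)>\tfrac85-\tfrac25-\tfrac25=\tfrac45>d(u,v).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:tight}
If two distinct points $u,v\in\tP$ are both nearest to a point $c\in\mD$, then $[u,v]$ is tight.
\end{lemma}

\begin{proof}
If $c$ lies in no strip, this follows from Lemmas~\ref{lem:cylinders}, \ref{lem:nearest} and~\ref{lem:small}.

Suppose that $c$ lies in a strip $S$, and use Fermi coordinates around its axis in which $\rho_c\geq0$. By Lemma~\ref{lem:nearest}, $u$ and $v$ belong to the grid $\{-K,0,K\}\times\frac\ell5\mZ$. By \eqref{eq:fermi}, the point $(-K,t)$ is farther from $c$ than $(0,t)$, and a nearest grid point has $|t-t_c|\leq\ell/10$. Hence
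\[
\rho_u,\rho_v\in\{0,K\}\qquad\text{and}\qquad|t_u-t_v|\leq\ell/5 .
\]
If $\rho_u=\rho_v=K$, then $d(u,v)<\frac25$ by (G) and $\injrad(u)\geq\frac45$ by Lemma~\ref{lem:cylinders}. So Lemma~\ref{lem:small} applies with $u$ as the center.

Otherwise we may assume that $\rho_u=0$. Since $\cosh(\ell/5)<\cosh\frac13<\frac{10}9$, formulas \eqref{eq:fermi} and \eqref{eq:margin} give
\[
\cosh d(u,v)\leq\cosh K\cosh(\ell/5)<\cosh w(\ell).
\]
Suppose that $d(u,Av)\leq d(u,v)$ for some $A\in\Gamma\setminus\{1\}$. Then $Av$ is within $w(\ell)$ of the axis, so both $v$ and $Av$ lie in the lifted collar around $S$. It follows that $A$ stabilizes this lifted collar, and $Av=(\rho_v,t_v+k\ell)$ for an integer $k\neq0$. But $|t_v+k\ell-t_u|\geq4\ell/5>|t_v-t_u|$, so $d(u,Av)>d(u,v)$ by \eqref{eq:fermi}. This contradiction shows that $[u,v]$ is tight.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

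\begin{proof}
Take $\mcP$ as in Definition~\ref{def:vertices}. By (D) and Lemma~\ref{lem:tight}, all edges of any Delaunay triangulation with vertex set $\mcP$ lift to tight segments. So it is a distance Delaunay triangulation.

To count the vertices, let $m\leq3g-3$ be the number of cylinders. Each of them has area
\[
2\ell\sinh K=2\sqrt{(9/5)^2-\ell^2}>\tfrac25\sqrt{17}>\tfrac{13}{25}\pi .
\]
The open disks of radius $\frac15$ around the points of $\mcP_2$ are embedded, pairwise disjoint and disjoint from the cylinders. Each has area $2\pi(\cosh\frac15-1)>\frac1{25}\pi$. Comparing with the area of $X$, we find $|\mcP_2|+13m\leq100(g-1)$. Therefore
\[
|\mcP|=15m+|\mcP_2|\leq100(g-1)+2m\leq106(g-1).\qedhere
\]
\end{proof}

\section{Surfaces that require linearly many vertices}\label{sec:lower}

\begin{definition}
Let $b>0$. The surface $X$ is a \emph{$b$-chain} if there are disjoint simple closed geodesics $\gamma_1,\ldots,\gamma_{g-1}$ of length at most $b$ that cut $X$ into compact \emph{pieces} $Y_1,\ldots,Y_g$ of genus one, with $Y_j\cap Y_{j+1}=\gamma_j$ for all $j$.
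\end{definition}

Such surfaces exist for all $g\geq2$ and $b>0$. Arrange $2g-2$ pairs of pants in a row, and glue consecutive ones alternately along one and along two boundary curves, starting with one. At each end of the row, glue the two remaining curves to each other. The $g-1$ curves of the single gluings serve as the $\gamma_j$. The class $S_g(a,b)$ of \cite[Section 4]{EPV} consists of the surfaces obtained in this way with all boundary lengths in $[a,b]$ and arbitrary twists. So all its members are $b$-chains.

\begin{theorem}\label{thm:lower}
Let $X$ be a $b$-chain of genus $g$, and let $N$ be the smallest odd integer greater than $b/(4w(b))$. Every triangulation of $X$ whose edges are distance paths has at least
\[
\max\{1,\lfloor g/N\rfloor\}\geq\frac g{2N}
\]
vertices. If $b\leq2$, it has at least $g$ vertices.
\end{theorem}

We will show that any $N$ consecutive pieces contain a vertex. If they did not, their middle piece would be crossed only by edges running from one side of the chain to the other. The following lemma says that such edges cannot account for a handle.

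\begin{lemma}\label{lem:colors}
Let $T$ be a triangulation of $X$ without loops, and color each vertex red or blue. Let $G$ be the union of all vertices and of all edges whose endpoints have the same color. Then every component of $X\setminus G$ is an open disk or an open annulus.
\end{lemma}

\begin{proof}
The interior of a triangle with three vertices of the same color is a component of $X\setminus G$, and it is a disk. Any other triangle has exactly two red-blue sides. Removing $G$ from it leaves a band $[0,1]\times(0,1)$, whose two ends are the interiors of these sides. Every red-blue edge is an end of exactly two bands, so the bands join up in closed cycles. Since $X$ is orientable, each cycle is an annulus.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $T$ be a triangulation whose edges are distance paths, so that it has no loops. Write $N=2k+1$ and $w=w(b)$. Suppose that a block $W=Y_{i+1}\cup\dots\cup Y_{i+N}$ has no vertex in its interior. Then each vertex lies in one of the disjoint sets
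\[
L=Y_1\cup\dots\cup Y_i\qquad\text{and}\qquad R=Y_{i+N+1}\cup\dots\cup Y_g,
\]
which are allowed to be empty. Color the vertices in $L$ red and those in $R$ blue, and let $G$ be as in Lemma~\ref{lem:colors}.

\emph{Every point of $G$ is within $b/4$ of $L\cup R$.} Indeed, let $x\notin L$ be a point on an edge with two red endpoints. Then $x$ lies on a subarc of this edge with both ends on $\partial L=\gamma_i$. The subarc is a distance path, and its ends are joined along $\gamma_i$ by an arc of length at most $b/2$. So the subarc has length at most $b/2$, and $d(x,\gamma_i)\leq b/4$. Blue edges are treated in the same way.

\emph{There is a subsurface of genus one at distance more than $b/4$ from $L\cup R$.} The function $w(\cdot)$ is decreasing, so by Lemma~\ref{lem:collar} the sets $U_j=\{x\mid d(x,\gamma_j)<w\}$ are disjoint annuli. Let $H$ be the middle piece $Y_{i+k+1}$ with these annuli removed. It is connected and has genus one. A path from $L$ to $H$ crosses half of $U_i$ and the full width of each of $U_{i+1},\ldots,U_{i+k}$. Its length is thus at least $(2k+1)w=Nw>b/4$. The same holds for a path from $R$ to $H$.

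Consequently $H$ lies in a component of $X\setminus G$. This contradicts Lemma~\ref{lem:colors}, because a disk or an annulus contains no subsurface of genus one.

So every block of $N$ consecutive pieces has a vertex in its interior. There are $\lfloor g/N\rfloor$ blocks with disjoint interiors, and $T$ has at least one vertex in any case, which gives the stated bound. Finally, if $b\leq2$, then $w(b)\geq w(2)=0.77\ldots>b/4$, so $N=1$.
\end{proof}

Theorem~\ref{thm:intro} follows from Theorem~\ref{thm:upper} and from Theorem~\ref{thm:lower}, with $X_g$ any $2$-chain of genus $g$.

\end{document}
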